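\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\Cent}{\operatorname{Cent}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vect}{\mathbf{Vect}_\Bbbk}
\newcommand{\lmod}[1]{#1\text{-}\mathbf{Mod}}
\newcommand{\rmod}[1]{\mathbf{Mod}\text{-}#1}
\newcommand{\lop}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{repMorita}{Theorem \ref{thm:Morita}}
\newtheorem*{repCent}{Theorem \ref{thm:cent}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
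\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Morita invariance and the centralizer formula]{Morita Invariance and the
Centralizer Formula\\ for $\cB$-Centers from One Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{braided commutative algebra, full center, Morita invariant, smash product}

\begin{document}

\begin{abstract}
Laugwitz and Walton attach a braided commutative algebra, the $\cB$-center, to an
algebra $A$ in a $\cB$-central monoidal category. Their main theorems say that it is a
Morita invariant, and that it is a centralizer in $A\rtimes H$ when $A$ is a module
algebra over a braided Hopf algebra $H$. We derive both from one short lemma of Yoneda
type, without left centers, Yetter--Drinfeld modules, or graphical calculus. Morita
invariance is obtained in full generality. The centralizer formula needs a hypothesis
that is automatic for quantum groups, and we show by example that it can fail otherwise.
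\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Fix a field $\Bbbk$. The aim of this note is to give short proofs of the two main
theorems of Laugwitz--Walton \cite{LW} on \emph{$\cB$-centers}
[Definition~\ref{def:center}]. These are braided commutative algebras $Z_\cB(A)$
attached to algebras $A$ in a monoidal category $\cC$ that is central over a braided
category $\cB$. For $\cB=\Vect$ they are Davydov's \emph{full centers}
\cite{Dav1,Dav2}, which originate in rational conformal field theory \cite{FFRS,KR}.
Other choices of $\cB$ yield commutative module algebras over quantum groups.

\smallskip

The first theorem is \cite[Theorem~3.26]{LW}. We prove it with no linearity or
exactness assumptions.

\begin{repMorita}
Let $A$, $A'$ be algebras in a $\cB$-central monoidal category $\cC$ such that
$\rmod{A}(\cC)\simeq\rmod{A'}(\cC)$ as left $\cC$-module categories. If one of
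$Z_\cB(A)$, $Z_\cB(A')$ exists, then so does the other, and they are isomorphic as
commutative algebras in $\cZ_\cB(\cC)$.
\end{repMorita}

The second is \cite[Theorem~4.5]{LW}, which computes the invariant.

\begin{repCent}
Let $H$ be a Hopf algebra in $\cB$ and $A$ an algebra in $\lmod{H}(\cB)$ that has a
stable left centralizer in $A\rtimes H$. Then $Z_\cB(A)$ exists, and
$Z_\cB(A)\cong\Cent^l_{A\rtimes H}(A)^{\Psi^{-1}}$ as algebras in $\cB$.
\end{repCent}

Here, \emph{stable} means that tensoring with any object preserves the centralizer
[Definition~\ref{def:stable}]. This is automatic when $\cB$ is the category of modules
over a quasi-triangular Hopf algebra, which is the setting in which the introduction
of \cite{LW} announces the result. It is also automatic in the two quantum group
settings considered there, and for rigid abelian $\cB$
[Proposition~\ref{prop:stable}]. The body of \cite{LW} states the formula for arbitrary
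$\cB$. We do not prove that version, because it is false
[Proposition~\ref{prop:example}]. A version that holds for every $\cB$ is
Corollary~\ref{cor:general}.

\smallskip

Both proofs rest on Lemma~\ref{lem:key}. It identifies \emph{arbitrary} morphisms into
an algebra with natural operators on its modules, where the operators need not be
module maps. It then tells us when two such morphisms commute and how their operators
compose. Each theorem comes from applying the lemma to two descriptions of one
category:
\[
\rmod{A}(\cC)\simeq\rmod{A'}(\cC)
\qquad\text{and}\qquad
\lmod{A}(\lmod{H}(\cB))=\lmod{(A\rtimes H)}(\cB).
\]

The closest earlier argument for Theorem~\ref{thm:Morita} is that of
\cite[Theorem~6.2]{Dav1}, to which \cite{LW} defers. The correspondence between central
morphisms and natural transformations that we use is Davydov's; what we shorten is its
verification. He constructs the center of a module category in a comma category, and
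checks by separate diagrams that centrality implies $A$-linearity and that
$A$-linearity implies centrality. Compatibility with products is a further check. Once
$A$-linearity is left out of the definition, the correspondence is an instance of the
familiar reconstruction of an algebra from its forgetful functor (cf.\ \cite{Par}), and
all three facts are read off from the two lines of \eqref{eq:key}. For finite
categories, there is also an approach through ends of internal Homs; see
\cite{Shi,FS} and \cite[Section~3.4.2]{FGSW}.

\smallskip

For Theorem~\ref{thm:cent} we take a different route from \cite{Dav2,LW}. Those proofs
identify $\cZ_\cB(\cC)$ with Yetter--Drinfeld modules, verify explicit formulas for a
right adjoint $\mathrm{R}_\cB$ to the forgetful functor, and express $Z_\cB(A)$ as the
left center of $\mathrm{R}_\cB(A)$. They then carry the centrality condition and the
product over to $A\rtimes H$ by computations with the antipode. In our proof,
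centrality and centralizing are the same condition on an operator, the two products
are the same composition, and the antipode serves only to invert two maps.

\smallskip

Several ingredients of that proof have precedents. Half-braidings are obtained from a
universal property in \cite{Shi}. Bortolussi--Mej\'ia Casta\~no--Mombelli \cite{BMM}
construct $\cB$-centers over finite tensor categories by restricting a $\cC$-module
category to $\cB$ and taking a relative end. The action on the centralizer is a form
of the Miyashita--Ulbrich action \cite{DT}, which Schauenburg related to monoidal
centers \cite{Sch}. None of these results is used below. We quote only two standard
facts about braided Hopf algebras, both stated in Section~\ref{sec:smash}.

\medskip

Section~\ref{sec:prelim} collects the definitions. We prove the lemma and Morita
invariance in Section~\ref{sec:Morita}, and the centralizer formula in
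Section~\ref{sec:cent}. Section~\ref{sec:example} contains the counterexample.

\section{Categorical preliminaries}\label{sec:prelim}

We fix notation in Section~\ref{sec:notation}, and recall the objects that appear in
the two theorems in Sections~\ref{sec:center} and~\ref{sec:centralizer}.

\subsection{Notation and conventions}\label{sec:notation}

Monoidal categories are taken to be strict, with unit object $I$. We write $1$ for
identity morphisms and denote composition by juxtaposition. For an algebra $(E,m,u)$
in a monoidal category $\cV$ and morphisms $f\colon V\to E$, $g\colon W\to E$, set
\[
f\cdot g:=m(f\ot g)\colon V\ot W\to E .
\]

An object $Z$ of the monoidal center $\cZ(\cV)$ carries natural isomorphisms
$c_{Z,X}\colon Z\ot X\to X\ot Z$, and
\[
c_{Z,X\ot X'}=(1\ot c_{Z,X'})(c_{Z,X}\ot 1),\qquad
c_{Z\ot Y,X}=(c_{Z,X}\ot 1)(1\ot c_{Y,X}).
\]
We say that a morphism $\zeta\colon Z\to E$ of $\cV$ \emph{commutes with}
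$f\colon V\to E$ if
\[
\zeta\cdot f=(f\cdot\zeta)\,c_{Z,V},
\]
and that $\zeta$ is \emph{central} if it commutes with $1_E$. By naturality of $c$, a
central morphism commutes with every $f$. Objects of a braided category $(\cB,\Psi)$
are regarded as objects of $\cZ(\cB)$ with $c=\Psi$.

\subsection{The $\cB$-center}\label{sec:center}

A \emph{$\cB$-central} monoidal category $\cC$ has a faithful monoidal functor
$\mathrm{T}\colon\cB\to\cC$ and natural isomorphisms
$\sigma_{X,B}\colon X\ot\mathrm{T}B\to\mathrm{T}B\ot X$ whose inverses lift
$\mathrm{T}$ to a braided functor $(\cB,\Psi^{-1})\to\cZ(\cC)$. The \emph{relative
center} $\cZ_\cB(\cC)$ is the full monoidal subcategory of $\cZ(\cC)$ on the objects
$Z$ with $c_{Z,\mathrm{T}B}=\sigma_{Z,B}$ for all $B\in\cB$.

\begin{definition}[\cite{LW}]\label{def:center}
The \emph{$\cB$-center} $(Z_\cB(A),\xi)$ of an algebra $A$ in $\cC$ is the terminal
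object among pairs $(Z,\zeta)$ with $Z\in\cZ_\cB(\cC)$ and $\zeta\colon Z\to A$
central. Its multiplication $\mu$ and unit $\nu$ are the unique morphisms of
$\cZ_\cB(\cC)$ with
\[
\xi\mu=\xi\cdot\xi \qquad\text{and}\qquad \xi\nu=u .
\]
\end{definition}

That $\xi\cdot\xi$ is central is recovered in \eqref{eq:rules} below. The algebra
axioms follow from terminality, and so does commutativity, because $\xi$ commutes with
itself.

\subsection{Left centralizers}\label{sec:centralizer}

Let $i\colon A\to D$ be a morphism of algebras in $\cB$, and put
\[
p:=1_D\cdot i,\qquad q:=(i\cdot 1_D)\Psi_{D,A},\qquad p,q\colon D\ot A\to D .
\]
Then $\gamma\colon V\to D$ commutes with $i$ if and only if
$p(\gamma\ot1)=q(\gamma\ot1)$.

\begin{definition}\label{def:stable}
The \emph{left centralizer} $\iota\colon\Cent^l_D(A)\to D$ is terminal among morphisms
of $\cB$ that commute with $i$ \cite{LW}. We call it \emph{stable} if, for every
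$X\in\cB$, the morphism $1_X\ot\iota$ is terminal among morphisms $g\colon V\to X\ot D$
with $(1\ot p)(g\ot1)=(1\ot q)(g\ot1)$.
\end{definition}

Terminality makes $\iota$ monic, and in the stable case it makes each $1_X\ot\iota$
monic. The centralizer is regarded as a subalgebra of $D$. A superscript $\Psi^{-1}$
on an algebra means that $m$ is replaced by $m\Psi^{-1}$.

\section{Operators on modules and Morita invariants}\label{sec:Morita}

Our goal in this section is the following result. The lemma behind it is in
Section~\ref{sec:operators}, and the proof is completed in Section~\ref{sec:proofMorita}.

\begin{theorem}\label{thm:Morita}
Let $A$, $A'$ be algebras in a $\cB$-central monoidal category $\cC$ such that
$\rmod{A}(\cC)\simeq\rmod{A'}(\cC)$ as left $\cC$-module categories. If one of
$Z_\cB(A)$, $Z_\cB(A')$ exists, then so does the other, and they are isomorphic as
commutative algebras in $\cZ_\cB(\cC)$.
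\end{theorem}

\subsection{Operators}\label{sec:operators}

Let $E$ be an algebra in a monoidal category $\cV$, and let $Z\in\cZ(\cV)$. An
\emph{operator} with parameter $Z$ is a family of morphisms $z_M\colon Z\ot M\to M$ of
$\cV$, natural in the right $E$-module $(M,\rho)$, such that
\begin{equation}\label{eq:operator}
z_{X\ot M}=(1\ot z_M)(c_{Z,X}\ot 1)\qquad\text{for all }X\in\cV .
\end{equation}
We do not ask that $z_M$ be $E$-linear. For $f\colon V\to E$ and $\zeta\colon Z\to E$
in $\cV$, put
\[
r(f):=\rho(1\ot f)\colon M\ot V\to M,\qquad [\zeta]_M:=r(\zeta)\,c_{Z,M}.
\]

\begin{lemma}\label{lem:key}
Let $Y\in\cZ(\cV)$ and $\eta\colon Y\to E$. With the notation above:
\begin{enumerate}
\item $\zeta\mapsto[\zeta]$ is a bijection from $\Hom_\cV(Z,E)$ onto the operators with
parameter $Z$.
\item $\zeta$ commutes with $f$ if and only if
$r(f)([\zeta]_M\ot1)=[\zeta]_M(1\ot r(f))$ for all $M$.
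\item $[\zeta](1\ot[\eta])=[(\eta\cdot\zeta)\,c_{Z,Y}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The half-braiding axioms show that $[\zeta]$ is an operator and that
$[\zeta]_E(1\ot u)=\zeta$. If $z$ is any operator, then naturality along the module map
$\rho\colon M\ot E\to M$ and \eqref{eq:operator} give
\[
z_M(1\ot\rho)=\rho(1\ot z_E)(c_{Z,M}\ot1).
\]
Precomposing with $1\ot1\ot u$ yields $z=[z_E(1\ot u)]$.

(2), (3) Associativity of $\rho$ gives $r(g)(r(f)\ot1)=r(f\cdot g)$. With naturality of
$c$, we get
\begin{equation}\label{eq:key}
\begin{aligned}
r(f)([\zeta]_M\ot1)&=r(\zeta\cdot f)\,(c_{Z,M}\ot1),\\
[\zeta]_M(1\ot r(f))&=r(\zeta)(r(f)\ot1)\,c_{Z,M\ot V}
 =r\big((f\cdot\zeta)c_{Z,V}\big)\,(c_{Z,M}\ot1).
\end{aligned}
\end{equation}
Since $g=r(g)(u\ot1)$ when $M=E$, this proves (2). For (3), take $f=\eta$ in the second
line and precompose with $1\ot c_{Y,M}$.
\end{proof}

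\subsection{Morita invariance}\label{sec:proofMorita}

\begin{proof}[Proof of Theorem~\ref{thm:Morita}]
By Lemma~\ref{lem:key}(1) and (2) with $f=1_A$, the central morphisms $Z\to A$
correspond to the $A$-linear operators, that is, to the natural transformations
$Z\ot-\Rightarrow\mathrm{Id}$ of $\rmod{A}(\cC)$ that satisfy \eqref{eq:operator}. For
central $\zeta,\eta$ and a morphism $h$ of $\cZ(\cC)$ with target $Z$,
Lemma~\ref{lem:key}(3) and the definition of $[-]$ give
\begin{equation}\label{eq:rules}
[\zeta\cdot\eta]=[\zeta](1\ot[\eta]),\qquad [u]=1,\qquad [\zeta h]=[\zeta](h\ot1).
\end{equation}

All of this refers only to the $\cC$-module category $\rmod{A}(\cC)$. In detail, let
$F$ be the given equivalence, with structure isomorphisms
$s_{X,M}\colon F(X\ot M)\to X\ot FM$. The formula $z'_{FM}\,s_{Z,M}=F(z_M)$ defines a
bijection $z\mapsto z'$ between the natural transformations
$Z\ot-\Rightarrow\mathrm{Id}$ of the two module categories. As $s$ is natural and
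coherent, it identifies $F(1\ot z_M)$ with $1\ot z'_{FM}$, and $F(k\ot1_M)$ with
$k\ot1_{FM}$ for every morphism $k$ of $\cC$. So the bijection respects
\eqref{eq:operator} and the right-hand sides of \eqref{eq:rules}.

We obtain bijections $\zeta\mapsto\zeta'$ from central morphisms $Z\to A$ to central
morphisms $Z\to A'$, with
\[
(\zeta\cdot\eta)'=\zeta'\cdot\eta',\qquad (u_A)'=u_{A'},\qquad (\zeta h)'=\zeta'h .
\]
By the last equation, $(Z,\xi)$ is a $\cB$-center of $A$ exactly when $(Z,\xi')$ is a
$\cB$-center of $A'$. In that case $\xi'\mu=\xi'\cdot\xi'$ and $\xi'\nu=u_{A'}$, so the
two algebra structures on $Z$ coincide.
\end{proof}

\section{Relation to centralizer algebras}\label{sec:cent}

From now on, $H$ is a Hopf algebra in $\cB$, with invertible antipode $S$ as in
\cite{LW}, and $A$ is an algebra in $\cC=\lmod{H}(\cB)$. We recall smash products in
Section~\ref{sec:smash}, prove the centralizer formula in Section~\ref{sec:formula},
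and check its hypothesis in Section~\ref{sec:stable}.

\subsection{Smash products and their modules}\label{sec:smash}

Write $a_X$ for the action on $X\in\cC$, so that
$a_{X\ot Y}=(a_X\ot a_Y)(1\ot\Psi_{H,X}\ot1)(\Delta\ot1\ot1)$. Objects $B$ of $\cB$ are
viewed as trivial $H$-modules. Then $\sigma_{X,B}=\Psi_{X,B}$ is $H$-linear, and
$\cZ_\cB(\cC)$ is defined by the condition $c_{Z,B}=\Psi_{Z,B}$.

Let $D:=A\rtimes H$ be the object $A\ot H$ with unit $u\ot u$ and multiplication
$(m_A\ot1)(1\ot a_{A\ot H})$, where $H$ acts on itself by left multiplication. Put
$i:=1\ot u\colon A\to D$ and $\delta:=1\ot\Delta\colon D\to D\ot H$. The two facts that
we quote are the following.
\begin{itemize}
\item The antipode satisfies $Sm=m\Psi(S\ot S)$ and $Su=u$ \cite{Maj1}.
\item $D$ is an algebra, and left $A$-modules $(M,\lambda^A)$ in $\cC$ are the same as
left $D$-modules in $\cB$, with $D$-action $\lambda_M=\lambda^A(1\ot a_M)$
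\cite[Propositions~2.3 and~2.7]{Maj2}.
\end{itemize}
Call this category of modules $\cM$. For $M\in\cM$ and $X\in\cC$, let $A$ act on the
first factor of $M\ot X$. Then
\begin{equation}\label{eq:MX}
\lambda_{M\ot X}=(\lambda_M\ot a_X)(1\ot\Psi_{H,M}\ot1)(\delta\ot1\ot1).
\end{equation}
For $M=D$ and $X=H$, this action is multiplication by $\delta$ in the tensor product
algebra $D\ot H$. Evaluating the module axioms on the unit shows that $\delta$ is a
morphism of algebras.

\subsection{The centralizer formula}\label{sec:formula}

\begin{theorem}\label{thm:cent}
Suppose that $A$ has a stable left centralizer in $A\rtimes H$. Then $Z_\cB(A)$ exists,
and $Z_\cB(A)\cong\Cent^l_{A\rtimes H}(A)^{\Psi^{-1}}$ as algebras in $\cB$.
\end{theorem}

We use Lemma~\ref{lem:key} for left $E$-modules $(M,\lambda)$, by reversing the tensor
product of $\cV$. An operator is now a natural family $w_M\colon M\ot Z\to M$ with
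\begin{equation}\label{eq:leftop}
w_{M\ot X}=(w_M\ot1)(1\ot c_{Z,X}^{-1}).
\end{equation}
The operator of $\zeta$ is $\lop{\zeta}_M:=\lambda(\zeta\ot1)c_{Z,M}^{-1}$. It commutes
with the action of $f$ exactly when $\zeta$ commutes with $f$, and
\begin{equation}\label{eq:leftprod}
\lop{\zeta}(\lop{\eta}\ot1)=\lop{(\zeta\cdot\eta)\,c_{Z,Y}^{-1}}.
\end{equation}

This applies to $\cM$ twice: with $(\cV,E)=(\cC,A)$ and with $(\cV,E)=(\cB,D)$. We
speak of operators \emph{over $\cC$} and \emph{over $\cB$}. For $Z\in\cZ_\cB(\cC)$, an
operator over $\cC$ is also an operator over $\cB$, because $c_{Z,B}=\Psi_{Z,B}$. So
each $\zeta\colon Z\to A$ in $\cC$ determines a unique $\zeta^\sharp\colon Z\to D$ in
$\cB$ with $\lop{\zeta^\sharp}=\lop{\zeta}$, naturally in $Z$, and
\begin{equation}\label{eq:same}
\zeta\text{ is central}\iff\lop{\zeta}\text{ is $A$-linear}\iff
\zeta^\sharp\text{ commutes with }i .
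\end{equation}
It remains to find the image of $\zeta\mapsto\zeta^\sharp$. The next lemma is standard
(cf.\ \cite{BLV}), and it is the only place where $S$ is used.

\begin{lemma}\label{lem:antipode}
Let $X,Y\in\cC$ and $V\in\cB$.
\begin{enumerate}
\item If $d\colon V\to V\ot H$ is a coaction of $(H,\Delta)$ or of
$(H,\Psi^{-1}\Delta)$, then the endomorphism $(1\ot a_X)(d\ot1)$ of $V\ot X$ is
invertible.
\item Each morphism $X\ot V\to Y$ of $\cB$ extends uniquely, along $1\ot u\ot1$, to an
$H$-linear morphism $X\ot(H\ot V)\to Y$. Here $H\ot V$ is the free module.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The identity of $H$ has a convolution inverse $S'$, namely $S$ in the first case
and $S^{-1}$ in the second. For the latter, compose the two required equations with $S$
and use $Sm=m\Psi(S\ot S)$. The inverse is then $(1\ot a_X)(1\ot S'\ot1)(d\ot1)$.

(2) The $H$-linear map $\theta\colon H\ot X\to X\ot H$ from the free module that
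extends $1\ot u$ is
\[
\theta=(a_X\ot1)(1\ot\Psi_{H,X})(\Delta\ot1)
      =\Psi_{H,X}(1\ot a_X)(\Psi^{-1}\Delta\ot1).
\]
It is invertible by (1), so $\theta\ot1_V$ exhibits $X\ot H\ot V$ as the free module
on $X\ot V$.
\end{proof}

\begin{proposition}\label{prop:R}
There is an object $R\in\cZ_\cB(\cC)$, equal to $D$ as an object of $\cB$, such that
$\zeta\mapsto\zeta^\sharp$ is a bijection
$\Hom_\cC(Z,A)\to\Hom_{\cZ_\cB(\cC)}(Z,R)$ for all $Z\in\cZ_\cB(\cC)$. The inverse of
its half-braiding is
\[
e_X:=(1\ot a_X)(\delta\ot1)\Psi_{R,X}^{-1}\colon X\ot R\to R\ot X .
\]
\end{proposition}

Thus $R$ is the object $\mathrm{R}_\cB(A)$ of \cite[Theorem~3.13]{LW}, which for
$\cB=\Vect$ goes back to \cite{CMZ}. We will not need a formula for its $H$-action.

\begin{proof}
We keep the letter $D$ for the regular module in $\cM$. Let $w:=\lop{1_D}$, so that
$w_M=\lambda_M\Psi_{R,M}^{-1}$ and $\lop{\gamma}=w(1\ot\gamma)$ for every
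$\gamma\colon V\to R$ in $\cB$. For $X\in\cC$ and $g\colon V\to R\ot X$ in $\cB$, put
\[
\hat g:=(w_D\ot1)(1\ot g)\colon D\ot V\to D\ot X .
\]
Then $g=\hat g(u\ot1)$, so $\hat g$ determines $g$. With Lemma~\ref{lem:antipode}(2),
this gives:
\begin{itemize}
\item[$(*)$] Two morphisms $g_1,g_2\colon H\ot V\to R\ot X$ that agree on $V$ are
equal, provided that $\hat g_1$ and $\hat g_2$ are $H$-linear.
\end{itemize}

\emph{The action.} Extend each $w_M$ to an $H$-linear map
$\tilde w_M\colon M\ot(H\ot R)\to M$. Naturality of $\tilde w$, and \eqref{eq:leftop}
for $X\in\cB$ and $c=\Psi$, are equations between $H$-linear maps that hold after
restriction from $H\ot R$ to $R$. So they hold by Lemma~\ref{lem:antipode}(2), and
$\tilde w$ is an operator over $\cB$. Hence $\tilde w=w(1\ot a)$ for a unique
$a\colon H\ot R\to R$, and $a(u\ot1)=1$. By $(*)$ with $V=H\ot R$ and $X=I$, we have
$a(m\ot1)=a(1\ot a)$. So $a$ makes $R$ an $H$-module.

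Each $w_M$ is now $H$-linear, because $w_M(1\ot a)$ is $H$-linear and $1\ot a$ is an
$H$-linear map with a section in $\cB$. Applying $(*)$ to $g\,a_V$ and
$a_{R\ot X}(1\ot g)$, we deduce:
\begin{itemize}
\item[$(**)$] For $V\in\cC$, a morphism $g\colon V\to R\ot X$ is $H$-linear if
$\hat g$ is.
\end{itemize}

\emph{The half-braiding.} The map $e_X$ is natural in $X$, is invertible by
Lemma~\ref{lem:antipode}(1), and equals $\Psi_{R,X}^{-1}$ for $X\in\cB$. Moreover,
\begin{equation}\label{eq:we}
w_{M\ot X}=(w_M\ot1)(1\ot e_X).
\end{equation}
Indeed, precompose with $\Psi_{R,M\ot X}=(1\ot\Psi_{R,X})(\Psi_{R,M}\ot1)$ and move
$\delta$ through $\Psi_{R,M}$; the result is \eqref{eq:MX}. In particular
$\hat e_X=w_{D\ot X}$, so $e_X$ is $H$-linear by $(**)$. Also,
$e_{X\ot Y}=(e_X\ot1)(1\ot e_Y)$, since by \eqref{eq:we} both sides have hat
$w_{D\ot X\ot Y}$. Therefore $R\in\cZ_\cB(\cC)$, and $w$ is an operator over $\cC$.

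\emph{The bijection.} We must show that $\gamma\colon Z\to R$ lies in $\cZ_\cB(\cC)$
exactly when $v:=w(1\ot\gamma)$ is an operator over $\cC$. The forward direction holds
because $w$ is an operator over $\cC$. Conversely, suppose that $v$ is one. Then
$\hat\gamma=v_D$ is $H$-linear, hence so is $\gamma$. Finally,
$e_X(1\ot\gamma)=(\gamma\ot1)c_{Z,X}^{-1}$, since by \eqref{eq:we} and
\eqref{eq:leftop} both sides have hat $v_{D\ot X}$.
\end{proof}

We arrive at a form of the centralizer formula that needs no hypothesis.

\begin{corollary}\label{cor:general}
A pair $(Z,\xi)$ is a $\cB$-center of $A$ if and only if $\xi^\sharp$ is terminal among
the morphisms of $\cZ_\cB(\cC)$ with target $R$ that commute with $i$. In that case
$\xi^\sharp\colon Z_\cB(A)\to(A\rtimes H)^{\Psi^{-1}}$ is a morphism of algebras
in~$\cB$.
\end{corollary}

\begin{proof}
The first claim is Proposition~\ref{prop:R} together with \eqref{eq:same}. For the
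second, put $\gamma=\xi^\sharp$. Using centrality of $\xi$ and \eqref{eq:leftprod},
first over $\cC$ and then over $\cB$, we get
\[
\lop{\gamma\mu}=\lop{\xi\cdot\xi}=\lop{\xi}(\lop{\xi}\ot1)
=\lop{\gamma}(\lop{\gamma}\ot1)=\lop{m\Psi^{-1}(\gamma\ot\gamma)}.
\]
Likewise, $\lop{\gamma\nu}=\lop{u_A}=1=\lop{u_D}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cent}]
Let $\iota\colon N\to D$ be the centralizer. We show that the action $a$ on $R$ and the
coaction $\delta$ restrict to $N$.

The operator $\lop{a(1\ot\iota)}$ is the $H$-linear extension of the $A$-linear
operator $\lop{\iota}$. It is $A$-linear by the uniqueness in
Lemma~\ref{lem:antipode}(2), applied with $X=A\ot M$ and $V=N$. So $a(1\ot\iota)$
commutes with $i$, and it factors through $\iota$.

As $\delta$ is a morphism of algebras, $\delta\iota$ commutes with $\delta i=i\ot u$.
Written out, this is
\[
(p\ot1)(1\ot\Psi_{H,A})(\delta\iota\ot1)=(q\ot1)(1\ot\Psi_{H,A})(\delta\iota\ot1).
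\]
Composing with $\Psi_{H,D}^{-1}$ gives $(1\ot p)(g\ot1)=(1\ot q)(g\ot1)$ for
$g:=\Psi_{H,D}^{-1}\delta\iota$. By stability, $g$ factors through $1\ot\iota$, so
$\delta\iota$ factors through $\iota\ot1$.

All maps $1\ot\iota\ot1$ are monic, by stability and the braiding. Hence $N$ is a
submodule and a subcomodule, and each $e_X$ restricts to a map $X\ot N\to N\ot X$,
which is invertible by Lemma~\ref{lem:antipode}(1). By monicity, $N$ inherits from $R$
the axioms of an object of $\cZ_\cB(\cC)$, and a morphism $Z\to R$ of $\cZ_\cB(\cC)$
that factors through $\iota$ in $\cB$ does so in $\cZ_\cB(\cC)$. Now
Corollary~\ref{cor:general} gives $Z_\cB(A)=N$ with $\xi^\sharp=\iota$, and identifies
its algebra structure with that of $N^{\Psi^{-1}}$.
\end{proof}

\subsection{Stable centralizers}\label{sec:stable}

Part (1) below covers the settings $(\star)$ and $(\ddag)$ of \cite{LW}, and part (2)
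covers the setting $(\dag)$.

\begin{proposition}\label{prop:stable}
Left centralizers exist and are stable, so that Theorem~\ref{thm:cent} applies to all
$H$ and $A$, in each of the following cases:
\begin{enumerate}
\item $\cB=\lmod{K}$ for a quasi-triangular Hopf algebra $K$ over a field;
\item $\cB$ is the category of vector spaces graded by an abelian group, with any
braiding;
\item $\cB$ is abelian and rigid.
\end{enumerate}
\end{proposition}

\begin{proof}
In cases (1) and (2), let $N=\{x\in D\mid (p-q)(x\ot b)=0\text{ for all }b\in A\}$. In
case (1) this is a $K$-submodule, because
$kx\ot b=k_{(1)}\big(x\ot S_K(k_{(2)})b\big)$. In case (2) it is a graded subspace,
because it suffices to test homogeneous $b$. Expanding in a basis of $X$, we see that
$y\in X\ot D$ lies in $X\ot N$ exactly when $(1\ot(p-q))(y\ot b)=0$ for all $b$.

In case (3), the centralizer is the kernel of the morphism $D\to D\ot A^*$ that
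corresponds to $p-q$, and $X\ot-$ preserves kernels.
\end{proof}

\section{Example: An unstable centralizer}\label{sec:example}

We show that stability cannot be deleted from Theorem~\ref{thm:cent}, even if $\cB$ is
symmetric, $\Bbbk$-linear and abelian, with all direct sums and an exact tensor
product.

\begin{notation}
Let $\Lambda$ be the algebra of eventually constant sequences in $\Bbbk$, and let $J$
be the ideal of finitely supported sequences. Then $\Lambda/J=\Bbbk$, $J^2=J$, and $J$
has zero annihilator.
\begin{itemize}
\item Let $\cB=\lmod{\Lambda}$, with tensor product $\ot_\Lambda$. This is exact, as
$\Lambda$ is von Neumann regular.
\item Let $H=\Lambda[t]/\big(t^2-1,\,J(t-1)\big)$, with $t$ grouplike. This is a Hopf
algebra in $\cB$, and $H=\Lambda\oplus(\Lambda/J)(t-1)$ as a $\Lambda$-module.
\item Let $A=\left(\begin{smallmatrix}\Lambda&J\\0&\Lambda\end{smallmatrix}\right)$,
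with the trivial $H$-action.
\end{itemize}
\end{notation}

\begin{proposition}\label{prop:example}
Both $Z_\cB(A)$ and $\Cent^l_{A\rtimes H}(A)$ exist, and they are not isomorphic as
objects of $\cB$.
\end{proposition}

\begin{proof}
The ordinary center of $A$ is $\Lambda1$, because $J$ has zero annihilator. Since $H$
acts trivially on $A$, the map $c_{Z,A}$ is the flip for every $Z\in\cZ_\cB(\cC)$. So
the central morphisms $Z\to A$ are just the morphisms $Z\to\Lambda=I$ of $\cC$.
Proposition~\ref{prop:R}, applied to the algebra $I$, gives
\[
Z_\cB(A)\cong I\rtimes H\cong\Lambda\oplus\Bbbk .
\]
On the other hand, $A\rtimes H=A\ot_\Lambda H\cong A\oplus A/JA$ as an $A$-bimodule,
and $A/JA=\Bbbk\times\Bbbk$ because $J^2=J$. Hence
\[
\Cent^l_{A\rtimes H}(A)\cong\Lambda\oplus\Bbbk^2 .
\]
Modulo $J$, these two $\Lambda$-modules have dimensions $2$ and $3$.
\end{proof}

\begin{remark}
The step of \cite{LW} that needs a hypothesis is Lemma~4.6 there. It uses the universal
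property of a left center in $\cB$, whereas that left center is formed in the category
of Yetter--Drinfeld modules. By Proposition~\ref{prop:stable}, the applications to
quantum groups in \cite{LW} are unaffected.
\end{remark}

\begin{thebibliography}{FGSW}

\bibitem[BLV]{BLV} A.~Brugui\`eres, S.~Lack, and A.~Virelizier, \emph{Hopf monads on
monoidal categories}, Adv. Math. \textbf{227} (2011), 745--800.

\bibitem[BMM]{BMM} N.~Bortolussi, A.~Mej\'ia Casta\~no, and M.~Mombelli, \emph{Central
Hopf monads and braided commutative algebras}, arXiv:2409.01918.

\bibitem[CMZ]{CMZ} S.~Caenepeel, G.~Militaru, and S.~Zhu, \emph{Crossed modules and
Doi--Hopf modules}, Israel J. Math. \textbf{100} (1997), 221--247.

\bibitem[Dav1]{Dav1} A.~Davydov, \emph{Centre of an algebra}, Adv. Math. \textbf{225}
(2010), 319--348.

\bibitem[Dav2]{Dav2} A.~Davydov, \emph{Full centre of an $H$-module algebra}, Comm.
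Algebra \textbf{40} (2012), 273--290.

\bibitem[DT]{DT} Y.~Doi and M.~Takeuchi, \emph{Hopf--Galois extensions of algebras, the
Miyashita--Ulbrich action, and Azumaya algebras}, J. Algebra \textbf{121} (1989),
488--516.

\bibitem[FFRS]{FFRS} J.~Fr\"ohlich, J.~Fuchs, I.~Runkel, and C.~Schweigert,
\emph{Correspondences of ribbon categories}, Adv. Math. \textbf{199} (2006), 192--329.

\bibitem[FGSW]{FGSW} M.~Faitg, A.~M.~Gainutdinov, C.~Schweigert, and J.-O.~Willprecht,
\emph{Deformations of mixed associators in module categories}, arXiv:2604.00837.

\bibitem[FS]{FS} J.~Fuchs and C.~Schweigert, \emph{Internal natural transformations and
Frobenius algebras in the Drinfeld center}, arXiv:2008.04199.

\bibitem[KR]{KR} L.~Kong and I.~Runkel, \emph{Morita classes of algebras in modular
tensor categories}, Adv. Math. \textbf{219} (2008), 1548--1576.

\bibitem[LW]{LW} R.~Laugwitz and C.~Walton, \emph{Braided commutative algebras over
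quantized enveloping algebras}, arXiv:1901.08980.

\bibitem[Maj1]{Maj1} S.~Majid, \emph{Algebras and Hopf algebras in braided categories},
Advances in Hopf algebras, Lecture Notes in Pure and Appl. Math. \textbf{158}, Dekker,
1994, 55--105.

\bibitem[Maj2]{Maj2} S.~Majid, \emph{Cross products by braided groups and
bosonization}, J. Algebra \textbf{163} (1994), 165--190.

\bibitem[Par]{Par} B.~Pareigis, \emph{Reconstruction of hidden symmetries}, J. Algebra
\textbf{183} (1996), 90--154.

\bibitem[Sch]{Sch} P.~Schauenburg, \emph{Hopf bimodules over Hopf--Galois extensions,
Miyashita--Ulbrich actions, and monoidal center constructions}, Comm. Algebra
\textbf{24} (1996), 143--163.

\bibitem[Shi]{Shi} K.~Shimizu, \emph{Further results on the structure of (co)ends in
finite abelian categories}, Appl. Categ. Structures \textbf{28} (2020), 237--286.

\end{thebibliography}

\end{document}
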